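\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{{\alpha\beta}}
\newcommand{\Adm}{\operatorname{Adm}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[A short proof of comparison by coupling]{A short proof of comparison by coupling L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the comparison principle of Guillen, Mou and \'Swi\k{e}ch for non-local Bellman--Isaacs equations whose L\'evy measures are Lipschitz in a $p$-transport distance, $1\le p\le 2$. The main observation is that the ordinary quadratic penalization works for every $p$. The proof uses no sup-convolutions and no theorem from optimal transport.
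\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the comparison principle for the equation
\begin{equation}\label{eq:main}
I(u,x):=\sup_{\alpha\in\mathcal A}\inf_{\beta\in\mathcal B}\big\{-L^\ab(u,x)+c_\ab(x)u(x)+f_\ab(x)\big\}=0\quad\text{in }\cO .
\end{equation}
Here $\cO\subset\R^d$ is a bounded domain, and
\[
L^\ab(u,x)=\int_{\R^d}\big[u(x+z)-u(x)-\chi_{B_1}(z)\,Du(x)\cdot z\big]\,d\mu_x^\ab(z)
\]
is an operator whose L\'evy measure may vary with $x$.

The classical theory treats operators in L\'evy--It\^o form (Soner \cite{So}, Jakobsen and Karlsen \cite{JK}, Barles and Imbert \cite{BI}) and operators of low order (Sayah \cite{Sa}, Alvarez and Tourin \cite{AT}). Guillen, Mou and \'Swi\k{e}ch \cite{GMS} brought the two cases under one hypothesis. They proved comparison when $x\mapsto\mu_x^\ab$ is Lipschitz, near $z=0$, for a $p$-transport distance of the kind introduced by Figalli and Gigli \cite{FG}. Couplings have since been used by Ciomaga, L\^e, Ley and Topp \cite{CLLT} for equations with a superlinear Hamiltonian, and by Della Corte, Fuchs, Kraaij and Nendel \cite{DFKN} within a test-function version of the Crandall--Ishii lemma. Davini and Ishii \cite{DI} treat coercive equations whose measures differ from one another by finite measures.

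There are two routes to the main theorem in \cite{GMS}. The first uses sup- and inf-convolutions, the equations they satisfy, and a lemma on classical evaluation. The second is the simplest we know of; see \cite[Remark 5.1 and the proof of Theorem 7.4]{GMS}. It removes the small jumps, takes an optimal plan between the truncated measures, and returns to the original measures through the triangle inequality for the distance, which rests on a gluing lemma. Both routes penalize with a family of smooth approximations of $|x-y|^p$, and both need Taylor estimates that are uniform over this family.

Our proof penalizes with $|x-y|^2/\eps^2$ whatever the value of $p$, so the approximating family, its Taylor estimates and the associated limit disappear. About transport plans it uses only their definition. The exponent $p$ matters in a single line, and as a result the same proof gives a more general theorem.

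\subsection{The basic idea}
Let $u$ be a subsolution and $v$ a supersolution, and let $(x_\eps,y_\eps)$ maximize
\[
u(x)-v(y)-\frac{|x-y|^2}{\eps^2}.
\]
As usual, $t_\eps=|x_\eps-y_\eps|/\eps$ tends to $0$. Write $U(z_1)$ and $V(z_2)$ for the increments of $u$ at $x_\eps$ and of $v$ at $y_\eps$, each compensated by the gradient of the penalization. Maximality gives
\[
U(z_1)-V(z_2)\le s^2,\qquad s=|z_1-z_2|/\eps .
\]
The idea of \cite{GMS} is to integrate such an inequality against a coupling of the two L\'evy measures. When $p=2$ the result is $O(t_\eps^2)$. When $p<2$ it is only $O(\eps^{p-2}t_\eps^p)$, which need not be small, and so it seems necessary to change the penalization.

The bound $s^2$, however, is wasteful for $s>1$. Since $u$ and $v$ are bounded and the gradient has size at most $2/\eps$, the same difference grows at most linearly in $s$. Thus
\begin{equation}\label{eq:idea}
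U(z_1)-V(z_2)\le K\min\{s,s^2\}\le Ks^p\qquad\text{for every }p\in[1,2],
\end{equation}
with $K$ independent of $\eps$. Integration now gives $O(t_\eps^p)$.

Inequality \eqref{eq:idea} is the new ingredient. Removing the small jumps to handle the singularity at $z=0$ is borrowed from the second route of \cite{GMS}. We do this under the integral against an arbitrary plan for the original measures, so that only the triangle inequality in $\R^d$ is needed.

\subsection{Outline of the paper}
Section \ref{sec:not} fixes the notation, and Section \ref{sec:ass} states the hypotheses and the theorem. The complete proof is in Section \ref{sec:comp}. Section \ref{sec:var} records the more general result.

\section{Notation and definitions}\label{sec:not}

We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $\chi_E$ for the indicator of $E$. A \emph{modulus} is a nondecreasing function $\theta:[0,\infty)\to[0,\infty)$ with $\theta(t)\to0$ as $t\to0$. The space of bounded, uniformly continuous functions is $\mathrm{BUC}(\R^d)$, and that of bounded $C^2$ functions is $C_b^2(\R^d)$.

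A \emph{L\'evy measure} is a positive Borel measure $\mu$ on $\R^d$ with $\mu(\{0\})=0$ and $\int\min\{1,|z|^2\}\,d\mu<\infty$. Its restrictions to $B_1$ and to $B_1^c$ are denoted by $\hat\mu$ and $\check\mu$.

\begin{DEF}
For L\'evy measures $\mu,\nu$, let $\Adm(\mu,\nu)$ be the set of positive Borel measures $\gamma$ on $\R^d\times\R^d$, called \emph{plans}, such that $\gamma(\{(0,0)\})=0$ and
\[
\gamma(E\times\R^d)=\mu(E),\quad \gamma(\R^d\times E)=\nu(E)\qquad\text{for all Borel }E\subset\R^d\setminus\{0\}.
\]
For $p\in[1,2]$ put
\[
\dd_p(\mu,\nu)^p=\inf_{\gamma\in\Adm(\mu,\nu)}\int|z_1-z_2|^p\,d\gamma(z_1,z_2).
\]
\end{DEF}

The marginal conditions say that, for Borel functions $g\in L^1(\mu)$ and $h\in L^1(\nu)$ with $g(0)=h(0)=0$,
\begin{equation}\label{eq:marg}
\int\big[g(z_1)+h(z_2)\big]\,d\gamma=\int g\,d\mu+\int h\,d\nu .
\end{equation}

\begin{DEF}\label{def:visc}
Let $u\in\mathrm{BUC}(\R^d)$. We call $u$ a \emph{viscosity subsolution} of \eqref{eq:main} if $I(\varphi,x)\le0$ for all $x\in\cO$ and $\varphi\in C_b^2(\R^d)$ such that $\varphi\ge u$ on $\R^d$ and $\varphi(x)=u(x)$. We call it a \emph{viscosity supersolution} if $I(\varphi,x)\ge0$ for all such $x$ and $\varphi$ with $\varphi\le u$ in place of $\varphi\ge u$.
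\end{DEF}

This is \cite[Definition 4.1]{GMS}. In the alternative \cite[Definition 4.2]{GMS}, the increments of $u$ replace those of $\varphi$ away from $z=0$. That definition implies the one above because the increments are ordered, so our proof covers both.

Finally, set $\rho(s)=\min\{s,s^2\}$ for $s\ge0$. This function is increasing and $\rho(3s)\le9\rho(s)$. We will use that
\begin{equation}\label{eq:rho}
\rho(s)\le s^p\quad(1\le p\le2),\qquad \rho(s_1+s_2+s_3)\le9\sum_{i=1}^3\rho(s_i).
\end{equation}

\section{Assumptions and main result}\label{sec:ass}

The hypotheses are those of \cite{GMS}. There are an exponent $p\in[1,2]$, constants $C,\Lambda\ge0$ and $0<\lambda\le\lambda_1$, and a modulus $\theta$, such that the following hold for all $x,y\in\cO$, $\alpha\in\mathcal A$ and $\beta\in\mathcal B$.

\medskip
\noindent\textbf{Assumption A.} $\dd_p(\hat\mu_x^\ab,\hat\mu_y^\ab)\le C|x-y|$.

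\smallskip
\noindent\textbf{Assumption B.} $|\check\mu_x^\ab-\check\mu_y^\ab|(\R^d)\le\theta(|x-y|)$.

\smallskip
\noindent\textbf{Assumption C.} $|f_\ab(x)|\le C$ and $|f_\ab(x)-f_\ab(y)|\le\theta(|x-y|)$.

\smallskip
\noindent\textbf{Assumption D.} $\lambda\le c_\ab(x)\le\lambda_1$ and $|c_\ab(x)-c_\ab(y)|\le\theta(|x-y|)$.

\smallskip
\noindent\textbf{Assumption E.} For $0<r\le1$,
\[
\int_{B_r}|z|^p\,d\mu_x^\ab\le\theta(r),\qquad \int_{\R^d}\min\{1,|z|^p\}\,d\mu_x^\ab\le\Lambda .
\]

Assumption E will be used only through its consequences
\begin{equation}\label{eq:E}
\int_{B_r}|z|^2\,d\mu_x^\ab\le\theta(r),\qquad \mu_x^\ab(B_r^c)\le\frac{\Lambda}{r^2}\qquad(0<r\le1).
\end{equation}

\begin{thm}[{\cite[Theorem 4.4]{GMS}}]\label{thm:main}
Suppose that Assumptions A--E hold for some $p\in[1,2]$. Let $u$ be a viscosity subsolution and $v$ a viscosity supersolution of \eqref{eq:main}. If $u\le v$ in $\R^d\setminus\cO$, then $u\le v$ in $\cO$.
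\end{thm}

\section{Comparison principle}\label{sec:comp}

For $u\in\mathrm{BUC}(\R^d)$, $x\in\cO$, $q\in\R^d$ and $0<r<1$, define the operators without small jumps
\begin{align*}
L_r^\ab(u,x,q)&=\int_{B_r^c}\big[u(x+z)-u(x)-\chi_{B_1}(z)\,q\cdot z\big]\,d\mu_x^\ab(z),\\
I_r(u,x,q)&=\sup_\alpha\inf_\beta\big\{-L_r^\ab(u,x,q)+c_\ab(x)u(x)+f_\ab(x)\big\}.
\end{align*}
By \eqref{eq:E} and Assumptions C and D, the expression in braces is bounded uniformly in $\alpha,\beta$.

The next lemma is a form of the standard passage between definitions of viscosity solution; compare \cite{BI}, \cite[Proposition 4.3]{GMS} and \cite[Theorem 1.10]{DI}.

\begin{lem}\label{lem:test}
Let $x\in\cO$, $q\in\R^d$, $a>0$ and $0<r<1$.
\begin{enumerate}
\item[(i)] If $u$ is a subsolution and $u(x+z)\le u(x)+q\cdot z+a|z|^2$ for all $z$, then $I_r(u,x,q)\le a\theta(r)$.
\item[(ii)] If $v$ is a supersolution and $v(x+z)\ge v(x)+q\cdot z-a|z|^2$ for all $z$, then $I_r(v,x,q)\ge-a\theta(r)$.
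\end{enumerate}
\end{lem}

\begin{proof}
Let $P(x+z)=u(x)+q\cdot z+a|z|^2$. Given $\tau>0$, mollify $u+\tau/2$ to obtain a smooth $u_\tau$ with $u\le u_\tau\le u+\tau$. Take $\eta\in C_c^\infty(B_r(x))$ with $0\le\eta\le1$ and $\eta=1$ on $B_{r/2}(x)$, and put
\[
\varphi=\eta P+(1-\eta)u_\tau\in C_b^2(\R^d).
\]
Then $\varphi\ge u$ and $\varphi(x)=u(x)$, so $I(\varphi,x)\le0$. Moreover $\varphi=P$ on $B_{r/2}(x)$, $\varphi\le P+\tau$ on $B_r(x)$, and $\varphi\le u+\tau$ outside $B_r(x)$. Hence $D\varphi(x)=q$ and
\[
L^\ab(\varphi,x)\le L_r^\ab(u,x,q)+a\int_{B_r}|z|^2\,d\mu_x^\ab+\tau\,\mu_x^\ab(B_{r/2}^c).
\]
By \eqref{eq:E}, it follows that $I_r(u,x,q)\le a\theta(r)+4\Lambda\tau/r^2$. Letting $\tau\to0$ proves (i). For (ii), replace $a$ and $\tau$ by $-a$ and $-\tau$ in the construction and reverse the inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\ell=\sup_{\R^d}(u-v)>0$. Let $N=\|u\|_\infty+\|v\|_\infty$, and let $\omega$ be a common modulus of continuity of $u$ and $v$. Consider $\eps>0$ so small that $\omega(\eps\sqrt N)<\min\{\ell/2,1\}$.

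\medskip
\noindent\emph{Step 1. (Doubling of variables)}
This step is classical \cite[Lemma 3.1]{CIL}. The function
\[
w(x,y)=u(x)-v(y)-\frac{|x-y|^2}{\eps^2}
\]
has supremum at least $\ell$. If $w(x,y)\ge\ell/2$, then $|x-y|\le\eps\sqrt N$, so $u-v\ge\ell/2-\omega(\eps\sqrt N)>0$ at both $x$ and $y$. The closed set $\{w\ge\ell/2\}$ therefore lies in the bounded set $\cO\times\cO$, and $w$ attains its global maximum at a point $(x_\eps,y_\eps)$ of that set. Put $t_\eps=|x_\eps-y_\eps|/\eps$. From $w(x_\eps,y_\eps)\ge\ell$ and $w(x_\eps,y_\eps)\ge w(y_\eps,y_\eps)$ we get
\begin{equation}\label{eq:dbl}
u(x_\eps)-v(y_\eps)\ge\ell,\qquad t_\eps^2\le u(x_\eps)-u(y_\eps)\le\omega(\eps\sqrt N)<1 .
\end{equation}

\medskip
\noindent\emph{Step 2. (The pointwise bound)}
Let $q=2(x_\eps-y_\eps)/\eps^2$, so that $|q|\le2/\eps$, and define
\[
U(z)=u(x_\eps+z)-u(x_\eps)-q\cdot z,\qquad V(z)=v(y_\eps+z)-v(y_\eps)-q\cdot z .
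\]
Expanding the square in $w(x_\eps+z_1,y_\eps+z_2)\le w(x_\eps,y_\eps)$ gives
\begin{equation}\label{eq:quad}
U(z_1)-V(z_2)\le\frac{|z_1-z_2|^2}{\eps^2}\qquad\text{for all }z_1,z_2\in\R^d .
\end{equation}
Since $u(x_\eps)-v(y_\eps)>0$, we also have $U(z_1)-V(z_2)\le N+2|z_1-z_2|/\eps$. Use \eqref{eq:quad} when $|z_1-z_2|\le\eps$, and the latter bound otherwise. With $K=N+2$, this yields
\begin{equation}\label{eq:key}
U(z_1)-V(z_2)\le K\rho\Big(\frac{|z_1-z_2|}{\eps}\Big)\qquad\text{for all }z_1,z_2\in\R^d .
\end{equation}

\medskip
\noindent\emph{Step 3. (The non-local terms)}
Fix $0<r<1$ and $\alpha,\beta$, and write $\mu=\mu_{x_\eps}^\ab$, $\nu=\mu_{y_\eps}^\ab$. Splitting the integrals at $|z|=1$, we have
\[
L_r^\ab(u,x_\eps,q)-L_r^\ab(v,y_\eps,q)=\hat J^\ab+\check J^\ab,
\]
where $\hat J^\ab$ collects the integrals over $B_1\setminus B_r$ and $\check J^\ab$ those over $B_1^c$.

Taking $z_1=z_2=z$ in \eqref{eq:quad} gives $u(x_\eps+z)-u(x_\eps)\le v(y_\eps+z)-v(y_\eps)$. So, by Assumption B,
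\begin{equation}\label{eq:far}
\check J^\ab\le\int\big[v(y_\eps+z)-v(y_\eps)\big]\,d(\check\mu-\check\nu)(z)\le2N\theta(\eps t_\eps).
\end{equation}

For $\hat J^\ab$, let $T(z)=z\chi_{B_r^c}(z)$ and take any $\gamma\in\Adm(\hat\mu,\hat\nu)$. The functions $U\circ T$ and $V\circ T$ vanish on $B_r$ and are bounded on $B_1$, so \eqref{eq:marg} applies to them. Together with \eqref{eq:key}, it gives
\[
\hat J^\ab=\int\big[U(T(z_1))-V(T(z_2))\big]\,d\gamma\le K\int\rho\Big(\frac{|T(z_1)-T(z_2)|}{\eps}\Big)\,d\gamma .
\]
Now
\[
|T(z_1)-T(z_2)|\le|z_1-z_2|+|z_1|\chi_{B_r}(z_1)+|z_2|\chi_{B_r}(z_2).
\]
Apply \eqref{eq:rho} to this sum. By $\rho(s)\le s^2$, \eqref{eq:marg} and \eqref{eq:E}, each of the last two terms has $\rho$-integral at most $\theta(r)/\eps^2$. Therefore
\begin{equation}\label{eq:plan}
\hat J^\ab\le9K\int\rho\Big(\frac{|z_1-z_2|}{\eps}\Big)\,d\gamma+18K\,\frac{\theta(r)}{\eps^2}.
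\end{equation}
Finally, use $\rho(s)\le s^p$, take the infimum over $\gamma$, and apply Assumption A:
\begin{equation}\label{eq:near}
\hat J^\ab\le9KC^pt_\eps^p+18K\,\frac{\theta(r)}{\eps^2}.
\end{equation}

\medskip
\noindent\emph{Step 4. (The viscosity inequalities)}
Setting $z_2=0$ and then $z_1=0$ in \eqref{eq:quad} shows that Lemma \ref{lem:test} applies, with $a=\eps^{-2}$, to $u$ at $x_\eps$ and to $v$ at $y_\eps$. Hence
\begin{align*}
-\frac{2\theta(r)}{\eps^2}&\le I_r(v,y_\eps,q)-I_r(u,x_\eps,q)\\
&\le\sup_{\alpha,\beta}\Big\{\hat J^\ab+\check J^\ab+\big(c_\ab(y_\eps)-c_\ab(x_\eps)\big)v(y_\eps)\\
&\qquad\qquad-c_\ab(x_\eps)\big(u(x_\eps)-v(y_\eps)\big)+f_\ab(y_\eps)-f_\ab(x_\eps)\Big\}.
\end{align*}
By \eqref{eq:dbl}, \eqref{eq:far}, \eqref{eq:near} and Assumptions C and D,
\[
\lambda\ell\le9KC^pt_\eps^p+(3N+1)\,\theta(\eps t_\eps)+(18K+2)\,\frac{\theta(r)}{\eps^2}.
\]
Let $r\to0$ and then $\eps\to0$. Since $t_\eps\to0$ by \eqref{eq:dbl}, we obtain $\lambda\ell\le0$, a contradiction.
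\end{proof}

\section{Variants of the approach}\label{sec:var}

Assumption A was used only to pass from \eqref{eq:plan} to \eqref{eq:near}. It can thus be replaced by a condition that involves no exponent.

\medskip
\noindent\textbf{Assumption A$'$.} There is a modulus $\theta_1$ such that, for all $\eps>0$, $x,y\in\cO$ and $\alpha,\beta$,
\[
\inf_{\gamma\in\Adm(\hat\mu_x^\ab,\hat\mu_y^\ab)}\int\rho\Big(\frac{|z_1-z_2|}{\eps}\Big)\,d\gamma\le\theta_1\Big(\frac{|x-y|}{\eps}\Big).
\]

\begin{thm}\label{thm:var}
The conclusion of Theorem \ref{thm:main} holds under Assumptions A$'$, B, C, D and condition \eqref{eq:E}.
\end{thm}

\begin{proof}
In \eqref{eq:near} and in Step 4, replace $C^pt_\eps^p$ by $\theta_1(t_\eps)$.
\end{proof}

Plans can be added, so Assumption A$'$ is stable under sums, even when the summands satisfy Assumption A with different exponents. Here is one application.

\begin{cor}\label{cor:sum}
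Assume B, C, D and \eqref{eq:E}. Suppose that $\hat\mu_x^\ab=m_x^\ab+n_x^\ab$ with positive measures satisfying, for some $p\in[1,2]$ and all $x,y,\alpha,\beta$,
\[
\dd_p(m_x^\ab,m_y^\ab)\le C|x-y|,\qquad \int|z|\,d|n_x^\ab-n_y^\ab|\le C|x-y| .
\]
Then the conclusion of Theorem \ref{thm:main} holds.
\end{cor}

\begin{proof}
We omit $\alpha,\beta$. The measures $n_x,n_y$ are finite away from $0$, so $(n_x-n_y)^\pm$ and $n_x\wedge n_y$ are well defined. As in \cite[Section 2.2]{CLLT}, consider the plan
\[
\gamma_n=(\mathrm{Id},\mathrm{Id})_\#(n_x\wedge n_y)+(\mathrm{Id},0)_\#(n_x-n_y)^++(0,\mathrm{Id})_\#(n_x-n_y)^- .
\]
It belongs to $\Adm(n_x,n_y)$ and satisfies $\int|z_1-z_2|\,d\gamma_n\le C|x-y|$. For every $\gamma_m\in\Adm(m_x,m_y)$ we have $\gamma_m+\gamma_n\in\Adm(\hat\mu_x,\hat\mu_y)$. Use $\rho(s)\le s^p$ for $\gamma_m$ and $\rho(s)\le s$ for $\gamma_n$, and take the infimum over $\gamma_m$. This gives Assumption A$'$ with $\theta_1(t)=C^pt^p+Ct$, and Theorem \ref{thm:var} applies.
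\end{proof}

\begin{rem}
Corollary \ref{cor:sum} contains \cite[Theorem 6.1]{GMS}, where the measures $n_x^\ab$ must also have uniformly bounded mass. Here their mass may be infinite. For instance, one may take $dn_x^\ab=k_\ab(x)|z|^{-d-\sigma}\chi_{B_1}(z)\,dz$ with $0<\sigma<1$ and with $k_\ab\ge0$ uniformly bounded and uniformly Lipschitz.
\end{rem}

\end{document}
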